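\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\inv{\mathrm{inv}}
\def\fix{\mathrm{fix}}
\def\exc{\mathrm{exc}}
\def\des{\mathrm{des}}
\def\Des{\mathrm{DES}}
\def\maj{\mathrm{maj}}
\def\wt{\mathrm{wt}}
\def\Imm{\mathrm{Imm}}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}
\def\P{\mathfrak{P}}
\def\N{\mathbb N}
\def\Z{\mathbb Z}

\begin{document}

\title[Double $\gamma$-positivity]{The double $\gamma$-positivity of\\ basic Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\gamma$-expansions of Lin and Zeng, for the basic Eulerian polynomials and their derangement analogues, to positive expansions of the products $A(s)A(t)$. The new coefficients count pairs of permutations by inversions, and their symmetric function analogues are Schur positive. It follows that the coefficients and the $\gamma$-coefficients of these polynomials are strongly $q$-log-concave, and that the Eulerian quasisymmetric functions are strongly Schur log-concave. The proofs use a group action on pairs of words and Temperley--Lieb immanants.
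\end{abstract}
\maketitle

\section{Introduction}

A polynomial $f(t)=\sum_{i=0}^df_it^i$ with $f_i=f_{d-i}$ has the form $f(t)=\sum_k\gamma_kt^k(1+t)^{d-2k}$, and it is \emph{$\gamma$-positive} when every $\gamma_k\geq0$. Put $\gamma(y)=\sum_k\gamma_ky^k$. As $\gamma(y)\gamma(z)$ is symmetric in $y$ and $z$, there are unique $c_{a,b}$, with $a+b\leq d/2$, such that
\begin{equation}\label{def:c}
\gamma(y)\gamma(z)=\sum_{a,b}c_{a,b}\,(yz)^a(y+z)^b.
\end{equation}
The substitution $y=s/(1+s)^2$, $z=t/(1+t)^2$ gives the equivalent form
\begin{equation}\label{def:B}
f(s)f(t)=\sum_{a,b}c_{a,b}\,B_{d,a,b}(s,t),
\end{equation}
where
$$
B_{d,a,b}(s,t)=(st)^a\bigl(s(1+t)^2+t(1+s)^2\bigr)^b\bigl((1+s)(1+t)\bigr)^{d-2a-2b}.
$$
We call $f$ \emph{doubly $\gamma$-positive} if every $c_{a,b}\geq0$. Since $c_{0,b}=\gamma_0\gamma_b$, when $\gamma_0=1$ the usual $\gamma$-positivity is the case $a=0$ of this property. Throughout, $F\geq G$ means that $F-G$ has nonnegative coefficients for polynomials in $q$, and that $F-G$ is Schur positive for symmetric functions.

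Let $[n]=\{1,\ldots,n\}$. For a word $w=w_1\cdots w_n$ of integers, let $\Des(w)=\{i:w_i>w_{i+1}\}$, and let $\des(w)$ and $\maj(w)$ be the size and the sum of this set. The word is \emph{sparse} if $\Des(w)$ contains no two consecutive integers. For a permutation $\sigma\in\S_n$, we write $\exc(\sigma)$, $\fix(\sigma)$ and $\inv(\sigma)$ for its numbers of excedances, fixed points and inversions. The \emph{basic Eulerian polynomials} of Shareshian and Wachs~\cite{sw} are
$$
A_n(t,r,q)=\sum_{\sigma\in\S_n}t^{\exc(\sigma)}r^{\fix(\sigma)}q^{\maj(\sigma)-\exc(\sigma)}.
$$
They are specializations of the polynomials $Q_n(t,r)$ given by
\begin{equation}\label{def:Q}
\sum_{n\geq0}Q_n(t,r)u^n=\frac{(1-t)H(ru)}{H(tu)-tH(u)},\qquad H(u)=\sum_{n\geq0}h_nu^n,
\end{equation}
where $h_n$ is the complete symmetric function in $x_1,x_2,\ldots$. The coefficients of $Q_n(t,r)$ are the \emph{Eulerian quasisymmetric functions} \cite[Theorem~1.2]{sw}.

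Our goal is to prove that both families are doubly $\gamma$-positive for $r=1$ and, after division by $t$, for $r=0$. We begin with what is known. Assume $n\geq2$ and set
\begin{align*}
\D_{n,k}&=\{\sigma\in\S_n:\sigma\text{ is sparse},\ \sigma_1<\sigma_2,\ \des(\sigma)=k\},\\
\widetilde\D_{n,k}&=\{\sigma\in\D_{n,k-1}:\sigma_{n-1}<\sigma_n\}.
\end{align*}
The next two formulas are the main results of~\cite{lz}. A version of the first is also in~\cite{lsw}.

\begin{theorem}[Lin--Zeng]\label{LZ} We have
\begin{align*}
A_n(t,1,q)&=\sum_k\biggl(\,\sum_{\sigma\in\D_{n,k}}q^{\inv(\sigma)}\biggr)t^k(1+t)^{n-1-2k},\\
A_n(t,0,q)&=\sum_k\biggl(\,\sum_{\sigma\in\widetilde\D_{n,k}}q^{\inv(\sigma)}\biggr)t^k(1+t)^{n-2k}.
\end{align*}
\end{theorem}

For $I\subseteq[n-1]$ let $W_I$ be the set of sparse words of length $n$ over the positive integers with $\Des(w)\subseteq I$. Put $x_w=x_{w_1}\cdots x_{w_n}$, $I_1=[n-2]$ and $I_0=[n-2]\setminus\{1\}$. Theorem~\ref{LZ} lifts to symmetric functions as follows; see \cite[Theorem~7.3]{sw} and \cite[Sections~3 and~6]{sw20}.

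\begin{theorem}[Gessel, Shareshian--Wachs]\label{GSW} We have
\begin{align*}
Q_n(t,1)&=\sum_{w\in W_{I_1}}x_w\,t^{\des(w)}(1+t)^{n-1-2\des(w)},\\
Q_n(t,0)&=t\sum_{w\in W_{I_0}}x_w\,t^{\des(w)}(1+t)^{n-2-2\des(w)},
\end{align*}
and the resulting $\gamma$-coefficients are Schur positive.
\end{theorem}

More recently, Br\"and\'en and Vecchi~\cite{bv} proved that Chow polynomials of totally nonnegative matrices are real-rooted. For the matrix of $q$-binomial coefficients this gives the following.

\begin{theorem}[Br\"and\'en--Vecchi]\label{BV}
For each real number $q>0$, the polynomials $A_n(t,1,q)$ and $A_n(t,0,q)$ have only real zeros.
\end{theorem}

To state our results we need one new notion.

\begin{definition}
Let $v,w$ be sparse words of length $n$. For $0\leq i\leq n$ put
$$
\theta_i(v,w)=(v_1\cdots v_iw_{i+1}\cdots w_n,\ w_1\cdots w_iv_{i+1}\cdots v_n).
$$
We call $i$ a \emph{cut} of $(v,w)$ if these two words are sparse and together have $\des(v)+\des(w)$ descents. The pair $(v,w)$ is \emph{dominant} if
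$$
i\longmapsto\des(v_1\cdots v_iw_{i+1}\cdots w_n)
$$
is weakly increasing on the set of cuts.
\end{definition}

The \emph{code} of $\sigma\in\S_n$ is the word whose $i$th letter is $|\{j>i:\sigma_j<\sigma_i\}|$. It has the same descent set as $\sigma$. Let
$$
\P_{n,a,b}\subseteq\D_{n,a+b}\times\D_{n,a}\quad\text{and}\quad
\widetilde\P_{n,a,b}\subseteq\widetilde\D_{n,a+b+1}\times\widetilde\D_{n,a+1}
$$
consist of the pairs whose codes form a dominant pair. Our main results are Theorems~\ref{main1} and~\ref{main2}.

\begin{theorem}\label{main1} We have
\begin{align*}
A_n(s,1,q)A_n(t,1,q)&=\sum_{a,b}\biggl(\,\sum_{(\sigma,\tau)\in\P_{n,a,b}}q^{\inv(\sigma)+\inv(\tau)}\biggr)B_{n-1,a,b}(s,t),\\
\frac{A_n(s,0,q)A_n(t,0,q)}{st}&=\sum_{a,b}\biggl(\,\sum_{(\sigma,\tau)\in\widetilde\P_{n,a,b}}q^{\inv(\sigma)+\inv(\tau)}\biggr)B_{n-2,a,b}(s,t).
\end{align*}
\end{theorem}

A pair whose second word has no descent is always dominant (see Lemma~\ref{lem:block}). Hence Theorem~\ref{main1} at $s=0$ is exactly Theorem~\ref{LZ}.

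For example, $A_5(t,1,q)$ has $\gamma_0=1$,
$$
\gamma_1=3q+5q^2+5q^3+5q^4+2q^5+2q^6,\qquad\gamma_2=q^2(1+q+q^2+q^3)^2.
$$
The new coefficients are $c_{2,0}=\gamma_2^2$, $c_{1,1}=\gamma_1\gamma_2$ and
$$
c_{1,0}=\gamma_1^2-2\gamma_2=7q^2+26q^3+49q^4+\cdots+8q^{11}+4q^{12}.
$$
The term $7q^2$ counts the ordered pairs of codes taken from $01000$, $00100$, $00010$, other than $(01000,00010)$ and $(00010,01000)$.

\begin{theorem}\label{main2}
For $I\subseteq[n-1]$, let $C^I_{a,b}$ be the sum of $x_vx_w$ over the dominant pairs $(v,w)\in W_I\times W_I$ with $\des(v)=a+b$ and $\des(w)=a$. Then $C^I_{a,b}$ is a Schur positive symmetric function, and
\begin{align*}
Q_n(s,1)Q_n(t,1)&=\sum_{a,b}C^{I_1}_{a,b}\,B_{n-1,a,b}(s,t),\\
\frac{Q_n(s,0)Q_n(t,0)}{st}&=\sum_{a,b}C^{I_0}_{a,b}\,B_{n-2,a,b}(s,t).
\end{align*}
\end{theorem}

While $\gamma$-positivity implies unimodality, double $\gamma$-positivity implies a strong form of log-concavity.

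\begin{corollary}\label{cor}
Let $f(t)=\sum_jf_jt^j$ be one of $A_n(t,1,q)$, $A_n(t,0,q)/t$, $Q_n(t,1)$ and $Q_n(t,0)/t$, with $\gamma$-coefficients $\gamma_0,\gamma_1,\ldots$.
\begin{itemize}
\item[(i)] For $1\leq j\leq k$,
$$
f_jf_k\geq\frac{k+1}{j}\,f_{j-1}f_{k+1}\quad\text{and}\quad
\gamma_j\gamma_k\geq\frac{k+1}{j}\,\gamma_{j-1}\gamma_{k+1}.
$$
\item[(ii)] The polynomial $\sum_j(f_j^2-f_{j-1}f_{j+1})t^j$ is again $\gamma$-positive.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem~\ref{BV} gives such inequalities for each numerical value of $q$, but not coefficient by coefficient. For instance, $1+2(1+q^2)y+qy^2$ is real-rooted for all $q>0$, although $4(1+q^2)^2-q\notin\N[q]$. Conversely, our results do not imply Theorem~\ref{BV}. Note also that principal specialization of Theorem~\ref{main2} gives the positivity in Theorem~\ref{main1} only after multiplication by ${2n\brack n}_q$.
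\end{remark}

The author knows of no earlier proof of Corollary~\ref{cor}(i), even without the factor $(k+1)/j$. The author recalls that coefficientwise log-concavity for these families was proposed by Shareshian and Wachs, but cannot point to the exact statement.

We take Theorems~\ref{LZ} and~\ref{GSW} as our starting point. The orbit argument below is modeled on those of Foata--Strehl~\cite{fsh} and Br\"and\'en~\cite{br}. Exchanges of tails were used by Gasharov~\cite{ga} and by B\'ona and Ehrenborg~\cite{be} to prove numerical log-concavity for descents and runs. Temperley--Lieb immanants were applied to Schur positivity by Lam, Postnikov and Pylyavskyy~\cite{lpp}. The closest recent use of them is by Chan, Chen, Pak and Soskin~\cite{ccps}, who prove a four functions theorem for sums of skew Schur functions.

In Section~\ref{sec:action} we construct the group action and prove Theorem~\ref{main1}. Section~\ref{sec:TL} contains a lemma on planar diagrams, from which Theorem~\ref{main2} is deduced in Section~\ref{sec:schur}. Corollary~\ref{cor} is proved in Section~\ref{sec:lc}. Section~\ref{sec:end} discusses extensions and limits of the results.

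\section{Proof of Theorem~\ref{main1}}\label{sec:action}

Let $v,w$ be sparse words of length $n$. We call the multiset $\{v_i,w_i\}$ \emph{column} $i$, and the space between columns $i$ and $i+1$ \emph{gap} $i$. Let $\chi(\cdot)$ denote the truth value of a statement. For $i\in[n-1]$ set
\begin{align*}
d_i&=\chi(v_i>v_{i+1})+\chi(w_i>w_{i+1}),\\
\delta_i&=\chi(v_i>v_{i+1})-\chi(w_i>w_{i+1}),
\end{align*}
and let $d_0=d_n=0$. Two words are both sparse if and only if, for every $j$,
\begin{equation}\label{sparse}
d_jd_{j+1}\neq0\quad\Longrightarrow\quad d_j=d_{j+1}=1\ \text{ and }\ \delta_j=-\delta_{j+1}.
\end{equation}

Let $U_i\geq L_i$ be the letters of column $i$. Put $\varepsilon_i=1$ if $v_i\geq w_i$, and $\varepsilon_i=-1$ otherwise. There are four inequalities of the form ``a letter of column $i$ exceeds a letter of column $i+1$''. The inequality $L_i>U_{i+1}$ implies both $U_i>U_{i+1}$ and $L_i>L_{i+1}$, and each of these implies $U_i>L_{i+1}$. So gap $i$ is of exactly one of the following types.
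\begin{itemize}
\item \emph{Neutral}: none or all of the four hold. Then $d_i\in\{0,2\}$ and $\delta_i=0$.
\item \emph{Left}: exactly the two involving $U_i$ hold. Then $d_i=1$ and $\delta_i=\varepsilon_i$.
\item \emph{Right}: exactly the two involving $L_{i+1}$ hold. Then $d_i=1$ and $\delta_i=-\varepsilon_{i+1}$.
\item \emph{Rigid}: only $U_i>L_{i+1}$ holds, or only $L_i>U_{i+1}$ fails. Then $\delta_i=(\varepsilon_i-\varepsilon_{i+1})/2$.
\end{itemize}
To check the last formula, note that if $\varepsilon_i=\varepsilon_{i+1}$ then both words or neither word has a descent at $i$. Otherwise only the word containing $U_i$ has one. The type of a gap depends only on the columns.

\begin{lemma}\label{lem:cut}
A gap $i\in[n-1]$ is a cut if and only if it is neutral, or left with $d_{i+1}\neq1$, or right with $d_{i-1}\neq1$. If $i\in\{0,\ldots,n\}$ is a cut, then $\theta_i(v,w)$ has the same columns, the same numbers $d_j$ and the same cuts as $(v,w)$.
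\end{lemma}
\begin{proof}
The map $\theta_i$ preserves the columns and every $d_j$ with $j\neq i$. It fixes $\delta_j$ for $j<i$ and negates $\delta_j$ for $j>i$. The old and new values of $d_i$ add up to the number of true inequalities at gap $i$. For a rigid gap this number is odd, so $d_i$ changes and $i$ is not a cut.

For the other types $d_i$ is unchanged, and only the sign conditions in~\eqref{sparse} for $j=i-1$ and $j=i$ can be affected. At a neutral gap there are no such conditions. At a left gap $\delta_i$ is fixed, so~\eqref{sparse} is destroyed exactly when $d_{i+1}=1$. At a right gap $\delta_i$ is negated, so it is destroyed exactly when $d_{i-1}=1$. This proves the first claim. The second follows, because $0$ and $n$ are always cuts and the criterion involves only the columns and the $d_j$.
\end{proof}

For $0\leq i<n$, let $\theta_i'$ act as $\theta_i$ on the pairs having $i$ as a cut, and as the identity on the other pairs. By Lemma~\ref{lem:cut} these maps are commuting involutions. They define an action of $\Z_2^n$ on pairs of sparse words.

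Let $0=i_0<i_1<\cdots<i_p=n$ be the cuts of $(v,w)$. The columns $i_{l-1}+1,\ldots,i_l$ form the $l$th \emph{block}. We assign each gap $i$ with $d_i=1$ to a block as follows:
\begin{itemize}
\item if $i$ is not a cut, to the block containing columns $i$ and $i+1$;
\item if $i$ is a left cut, to the block containing column $i$;
\item if $i$ is a right cut, to the block containing column $i+1$.
\end{itemize}
This assignment is constant on each orbit. Let $e_l$ be the sum of $\delta_i$ over the gaps assigned to the $l$th block, so that $\des(v)-\des(w)=e_1+\cdots+e_p$.

\begin{lemma}\label{lem:block}
The map $\theta_{i_{l-1}}\theta_{i_l}$, which exchanges $v$ and $w$ on the $l$th block, negates $e_l$ and fixes the other $e_j$. The pair $(v,w)$ is dominant if and only if $e_l\geq0$ for all $l$.
\end{lemma}
\begin{proof}
By the proof of Lemma~\ref{lem:cut}, the nonzero $\delta_i$ negated by $\theta_{i_l}$ are exactly those assigned to the blocks $l+1,\ldots,p$. This gives the first claim. It also shows that the first word of $\theta_{i_l}(v,w)$ has $\des(w)+e_1+\cdots+e_l$ descents, which gives the second.
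\end{proof}

\begin{lemma}\label{lem:alt}
For every block, $e_l\in\{-1,0,1\}$.
\end{lemma}
\begin{proof}
Let $i<j$ be successive gaps among those assigned to the block. It suffices to show that $\delta_j=-\delta_i$. If $j=i+1$, this is~\eqref{sparse}.

Suppose $j>i+1$. The columns $i+1,\ldots,j$ lie in the block, so none of the gaps $i+1,\ldots,j-1$ is a cut. None of them has $d=1$, since it would then be assigned to the block. Hence they are all rigid with $\delta=0$, and $\varepsilon_{i+1}=\varepsilon_j$.

If gap $i$ were left, it would be a cut because $d_{i+1}\neq1$. It would then be assigned to a block not containing column $i+1$, a contradiction. So gap $i$ is right, or rigid with $\delta_i\neq0$, and in both cases $\delta_i=-\varepsilon_{i+1}$. In the same way $d_{j-1}\neq1$ shows that gap $j$ is not right, so $\delta_j=\varepsilon_j$. Therefore $\delta_j=-\delta_i$.
\end{proof}

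\begin{proposition}\label{prop:words}
Let $I\subseteq[n-1]$ and $X_1,\ldots,X_n\subseteq\Z$. Let $W$ be the set of sparse words in $X_1\times\cdots\times X_n$ with descent set contained in $I$. For commuting variables $x_{i,c}$, put $\wt(w)=\prod_ix_{i,w_i}$ and $G(y)=\sum_{w\in W}\wt(w)y^{\des(w)}$. Then
$$
G(y)G(z)=\sum_{\substack{(v,w)\in W\times W\\ \text{dominant}}}\wt(v)\wt(w)\,(yz)^{\des(w)}(y+z)^{\des(v)-\des(w)}.
$$
\end{proposition}
\begin{proof}
The action preserves the columns and the $d_j$. So it preserves the set $W\times W$ and the weight $\wt(v)\wt(w)$. Fix an orbit $O$. Its members arise from any one of them by exchanging the two words on an arbitrary set of blocks.

Let $b$ be the number of blocks with $e_l\neq0$, and define $a$ by $2a+b=\des(v)+\des(w)$. Both numbers are constant on $O$. By Lemma~\ref{lem:alt},
$$
\des(v)=a+|\{l:e_l=1\}|,\qquad\des(w)=a+|\{l:e_l=-1\}|.
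$$
By Lemma~\ref{lem:block}, each of the $2^b$ sign patterns on these $b$ blocks occurs the same number $\kappa$ of times in $O$. The dominant members are the $\kappa$ members with all signs positive, and they have $\des(v)=a+b$ and $\des(w)=a$. Thus
$$
\sum_{(v,w)\in O}y^{\des(v)}z^{\des(w)}=\kappa\,(yz)^a(y+z)^b,
$$
and summing over the orbits gives the result.
\end{proof}

For example, the pairs $(01010,00000)$, $(01000,00010)$, $(00010,01000)$ and $(00000,01010)$ form an orbit. It contributes $(y+z)^2$, and only its first member is dominant.

The code is a bijection from $\S_n$ to $\prod_{i=1}^n\{0,\ldots,n-i\}$, and the letters of the code of $\sigma$ add up to $\inv(\sigma)$. Take $X_i=\{0,\ldots,n-i\}$ and $x_{i,c}=q^c$ in Proposition~\ref{prop:words}. By Theorem~\ref{LZ}, $G(y)$ is the $\gamma$-polynomial of $A_n(t,1,q)$ if $I=[n-1]\setminus\{1\}$, and that of $A_n(t,0,q)/t$ if $I=I_0$. Passing from~\eqref{def:c} to~\eqref{def:B} proves Theorem~\ref{main1}.\qed

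\section{Temperley--Lieb diagrams}\label{sec:TL}

Mark points $R_1,\ldots,R_N$ down the left side of a rectangle and $K_1,\ldots,K_N$ down its right side. They stand for the rows and the columns of an $N\times N$ matrix. A \emph{diagram} is a noncrossing perfect matching of these points inside the rectangle. A red and blue coloring of the points is \emph{compatible} with a diagram if every edge joining opposite sides has ends of the same color, and every other edge has ends of different colors.

Rhoades and Skandera attach to each diagram $\Delta$ a polynomial $\Imm_\Delta(M)$ in the entries of an $N\times N$ matrix $M$, its \emph{Temperley--Lieb immanant}. We need only the following two facts from \cite{rs,rs2,ha}. Both are presented in \cite[Section~2]{lpp}. As usual, $h_k=0$ for $k<0$.

\begin{lemma}[Rhoades--Skandera, Haiman]\label{lem:RS}\
\begin{itemize}
\item[(i)] Take a coloring with equally many red rows and red columns. The product of the red minor and the blue minor of $M$ equals $\sum_\Delta\Imm_\Delta(M)$, summed over the diagrams compatible with the coloring.
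\item[(ii)] If $M=(h_{\mu_i-\nu_j})$, where $\mu$ and $\nu$ are weakly decreasing sequences of nonnegative integers, then every $\Imm_\Delta(M)$ is Schur positive.
\end{itemize}
\end{lemma}

Now let $N=m+2$ and $E\subseteq[m-1]$. Call a coloring \emph{admissible} if
\begin{itemize}
\item[(a)] $R_1$ and $R_2$ have different colors, and so do $K_{m+1}$ and $K_{m+2}$;
\item[(b)] for $i\in[m]$, the points $R_{i+2}$ and $K_i$ have the same color, called the color of $i$;
\item[(c)] for $i\in E$, the indices $i$ and $i+1$ have different colors.
\end{itemize}
The weight of such a coloring is $y^kz^{m-k}$, where $k$ is the number of red indices in $[m]$. Let $Z_\Delta$ be the total weight of the admissible colorings compatible with $\Delta$.

\begin{proposition}\label{prop:planar}
Either $Z_\Delta=0$, or $Z_\Delta=2^c(yz)^a(y+z)^b$ for some integers $a,b,c\geq0$.
\end{proposition}
\begin{proof}
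Outside the rectangle, join $R_1$ to $R_2$ and $K_{m+1}$ to $K_{m+2}$ by short arcs. For $i\in[m]$, join $R_{i+2}$ to $K_i$ by an arc $\alpha_i$ passing over the rectangle. These arcs can be drawn disjointly, so that a vertical ray going up from the middle of the top side crosses $\alpha_1,\ldots,\alpha_m$ once each, in this order, and meets nothing else. Together with $\Delta$ they form disjoint simple closed curves in the plane.

Read a red point as being traversed from left to right, and a blue point from right to left. Then the compatible colorings satisfying (a) and (b) correspond bijectively to the orientations of the curves. The arc $\alpha_i$ crosses the ray leftwards if $i$ is red, and rightwards if $i$ is blue.

For each $i\in E$, link the curves containing $\alpha_i$ and $\alpha_{i+1}$, and call the resulting connected classes of curves \emph{clusters}. Suppose $Z_\Delta\neq0$, and fix an orientation satisfying (c). The orientations satisfying (c) are exactly those obtained from it by reversing some clusters. Hence $Z_\Delta$ is a product with one factor $y^kz^l+y^lz^k$ for each cluster, where $k$ and $l$ count the red and the blue arcs $\alpha_i$ in that cluster. It remains to prove that $|k-l|\leq1$.

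Fix a cluster and erase all other curves. Let $\omega$ be the sum of the winding numbers of the remaining curves, a locally constant function on their complement. Along a curve $C$, it has a constant value $\omega_C$ immediately to the left of $C$, and the value $\omega_C-1$ immediately to the right. Let $i\in E$, with $\alpha_i\subset C$ and $\alpha_{i+1}\subset C'$ in the cluster. The open segment of the ray between these arcs meets no curve. Since the arcs have opposite directions, the segment lies to the left of both or to the right of both. Thus $\omega_C=\omega_{C'}$.

It follows that $\omega_C$ is the same for all curves of the cluster. Every region borders one of these curves, so $\omega$ takes only two values, and they are consecutive integers. Going up the ray, $\omega$ decreases by $1$ at each red arc and increases by $1$ at each blue arc. Therefore $|k-l|\leq1$.
\end{proof}

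\section{Proof of Theorem~\ref{main2}}\label{sec:schur}

Let $G_I(y)=\sum_{w\in W_I}x_wy^{\des(w)}$. Proposition~\ref{prop:words}, with each $X_i$ the set of positive integers and $x_{i,c}=x_c$, gives
\begin{equation}\label{GG}
G_I(y)G_I(z)=\sum_{a,b}C^I_{a,b}\,(yz)^a(y+z)^b.
\end{equation}
Together with Theorem~\ref{GSW}, this proves the two expansions in Theorem~\ref{main2}. We turn to Schur positivity.

For $S=\{s_1>\cdots>s_k\}\subseteq[n-1]$, let $\rho_S$ be the sum of $x_w$ over all words of length $n$ with descent set $S$. This is a ribbon Schur function. The Jacobi--Trudi identity (see \cite[Sections~7.16 and~7.23]{st}) gives
\begin{equation}\label{JT}
\rho_S=\det(h_{\mu_i-\nu_j}),\qquad\mu=(n,s_1,\ldots,s_k),\quad\nu=(s_1,\ldots,s_k,0).
\end{equation}
Let $\mathcal F$ be the family of subsets of $I$ with no two consecutive integers. Then $G_I(y)=\sum_{S\in\mathcal F}\rho_Sy^{|S|}$. We group the pairs $(S,T)\in\mathcal F^2$ by their multiset union $\pi=(\pi_1\geq\cdots\geq\pi_m)$, and write
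$$
G_I(y)G_I(z)=\sum_\pi F_\pi,\qquad F_\pi=\sum_{S\uplus T=\pi}\rho_S\rho_T\,y^{|S|}z^{|T|}.
$$

Fix a union $\pi$ that occurs, and let $g$ be the number of values appearing twice in it. Each of $S$ and $T$ meets a set $\{c,c+1\}$ at most once, so $\pi_i-\pi_{i+2}\geq2$ for all $i$. Put
$$
E=\{i\in[m-1]:\pi_i-\pi_{i+1}\leq1\}.
$$
Then a coloring of $[m]$ splits $\pi$ into a red set $S\in\mathcal F$ and a blue set $T\in\mathcal F$ if and only if it satisfies condition (c) of Section~\ref{sec:TL}. Each pair $(S,T)$ with union $\pi$ arises from $2^g$ such colorings of $[m]$, and hence from $2^{g+2}$ admissible colorings.

Let $M=(h_{\mu_i-\nu_j})$ be the matrix of order $m+2$ with
$$
\mu=(n,n,\pi_1,\ldots,\pi_m),\qquad\nu=(\pi_1,\ldots,\pi_m,0,0).
$$
By~\eqref{JT}, the red and blue minors of $M$ for an admissible coloring are $\rho_S$ and $\rho_T$. Summing Lemma~\ref{lem:RS}(i) over the admissible colorings, with their weights, we obtain
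$$
2^{g+2}F_\pi=\sum_\Delta\Imm_\Delta(M)\,Z_\Delta.
$$
By Lemma~\ref{lem:RS}(ii) and Proposition~\ref{prop:planar}, $F_\pi$ is a combination of the polynomials $(yz)^a(y+z)^b$ with Schur positive coefficients. So is $G_I(y)G_I(z)$. These polynomials are linearly independent, and comparison with~\eqref{GG} shows that each $C^I_{a,b}$ is symmetric and Schur positive.\qed

\section{Log-concavity of the coefficients}\label{sec:lc}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorems~\ref{main1} and~\ref{main2}, formulas \eqref{def:c} and~\eqref{def:B} hold with all $c_{a,b}\geq0$.

(i) Write $b=j+k-2a$. The coefficients of $y^jz^k$ and $y^{j-1}z^{k+1}$ in~\eqref{def:c} are
$$
\gamma_j\gamma_k=\sum_ac_{a,b}\binom b{j-a},\qquad
\gamma_{j-1}\gamma_{k+1}=\sum_ac_{a,b}\binom b{j-a-1}.
$$
Since $(j-a)\binom b{j-a}=(k+1-a)\binom b{j-a-1}$, we get
$$
j\gamma_j\gamma_k-(k+1)\gamma_{j-1}\gamma_{k+1}=\sum_aa\,c_{a,b}\left(\binom b{j-a}-\binom b{j-a-1}\right).
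$$
Each difference of binomial coefficients is nonnegative because $j-a\leq b/2$. This proves the inequality for the $\gamma_k$. Next,
\begin{align*}
s(1+t)^2+t(1+s)^2&=(s+t)(1+st)+4st,\\
(1+s)(1+t)&=(s+t)+(1+st).
\end{align*}
Substituting into~\eqref{def:B} gives
\begin{equation}\label{ff}
f(s)f(t)=\sum_{2i+l\leq d}c'_{i,l}\,(st)^i(s+t)^l(1+st)^{d-2i-l},\qquad c'_{i,l}\geq0.
\end{equation}
So $f(s)f(t)$ also has a positive expansion of the form~\eqref{def:c}, and the same computation applies to the $f_j$.

(ii) Let $\Lambda$ be the linear map sending $\sum_{i,j}u_{i,j}s^it^j$ to $\sum_j(u_{j,j}-u_{j-1,j+1})y^j$. Then $\Lambda(stF)=y\Lambda(F)$. Moreover $\Lambda((s+t)^l)$ is $0$ for odd $l$, and is $\frac1{m+1}\binom{2m}my^m$ for $l=2m$. Applying $\Lambda$ to~\eqref{ff} yields
$$
\sum_j(f_j^2-f_{j-1}f_{j+1})y^j=\sum_{i,m}\frac{c'_{i,2m}}{m+1}\binom{2m}m\,y^{i+m}(1+y)^{d-2(i+m)},
$$
which is a positive $\gamma$-expansion.
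\end{proof}

\begin{remark}
The factor $(k+1)/j$ cannot be replaced by a larger constant independent of $n$. Indeed, for $A_n(t,1,q)$ the constant term of $f_k$ is $\binom{n-1}k$ and the lowest term of $\gamma_k$ is $\binom{n-1-k}kq^k$, and it suffices to let $n\to\infty$.
\end{remark}

\begin{remark}
For real coefficients, the passage of log-concavity from $\gamma$ to $f$ is studied in~\cite{fpv}. The use of Catalan numbers in (ii) parallels Br\"and\'en's treatment of the same transformation for real-rooted polynomials~\cite{br2}.
\end{remark}

\section{Concluding remarks}\label{sec:end}

The coefficient of $r^j$ is ${n\brack j}_qA_{n-j}(t,0,q)$ in $A_n(t,r,q)$, and $h_jQ_{n-j}(t,0)$ in $Q_n(t,r)$; see~\cite{sw}. Our results therefore extend to permutations with any prescribed number of fixed points. The choice $I=[n-1]$, $d=n$ gives the $q$-binomial-Eulerian polynomials and their symmetric function analogues \cite[Sections~3 and~4]{sw20}. So these too are doubly $\gamma$-positive and satisfy Corollary~\ref{cor}.

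Two natural strengthenings are false. First, although $Q_n(t,r)$ is $h$-positive, the Schur basis cannot be replaced by the $h$-basis. For $f=Q_6(t,0)/t$, formula~\eqref{def:Q} shows that $f_0=h_6$, that $f_1$ involves only $h_6$, $h_4h_2$ and $h_3^2$, and that $f_2$ contains $h_2^3$. Thus $h_6h_2^3$ has coefficient $-1$ in $f_1^2-f_0f_2$.

Second, one cannot also weight the derangements by $p^{\des(\sigma)}$. The $\gamma$-coefficients of that refinement, about which Lin and Zeng ask at the end of~\cite{lz}, are known to follow from Theorem~\ref{GSW} by nonstable principal specialization (see \cite[Section~2]{sw} and~\cite{at}). They are
$$
\widetilde\gamma_{n,k}=\sum_{\sigma\in\widetilde\D_{n,k}}p^{\des(\sigma^{-1})+1}q^{\maj(\sigma^{-1})}.
$$
Here $\widetilde\gamma_{6,1}=p$, while $p^2$ divides $\widetilde\gamma_{6,2}$, and $\sigma=142536$ contributes $p^2q^3$ to $\widetilde\gamma_{6,3}$. So $p^3q^3$ has a negative coefficient in $\widetilde\gamma_{6,2}^{\,2}-\widetilde\gamma_{6,1}\widetilde\gamma_{6,3}$.

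Finally, Corollary~\ref{cor} implies that all minors of order at most two of the Toeplitz matrix $(\gamma_{j-i})$ are positive in our sense. We do not know whether this holds in every order. A positive answer would contain Theorem~\ref{BV} as well.

\end{document}
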